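\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Cant}{2^{\N}}
\newcommand{\Lw}{\mathcal L_{\omega_1\omega}}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Plan}{\mathbb S}
\newcommand{\Tail}{\mathbb T}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\pro}{\mathsf{pro}}
\newcommand{\ang}[1]{\langle #1\rangle}
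\newcommand{\defn}{\textbf}

\begin{document}

\title{Measurable maps, Borel lifts, and conceptual completeness for sentences of $\Lw$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, consistently with ZFC, a countable $\Lw$-theory with a Borel isomorphism relation is determined up to Borel bireducibility by its abstract Boolean algebra of sentences. This follows from a lifting theorem for actions of arbitrary Polish groups. In a suitable forcing extension, an orbit equivalence relation is Borel if and only if every measurable map from a standard Borel space into its orbit space has a Borel lift. In that extension, the Mackey Borel structure is therefore a complete invariant for Borel bireducibility of Borel orbit equivalence relations. These conclusions fail under the continuum hypothesis.
\end{abstract}

\section{Introduction}

A conceptual completeness theorem matches maps between classes of models with translations between theories. In this paper, we prove such a theorem for the maps used in the theory of Borel reducibility, which preserve isomorphism but need not be functors.

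Let $\T$ be a countable $\Lw$-theory, and let $\Mod(\T)$ be its standard Borel space of countable models. Chen \cite{Che}, extending work of Harrison-Trainor--Miller--Montalb\'an \cite{HMM}, showed that Borel functors between groupoids of countable models correspond to interpretations. Classification problems are usually compared in a coarser way, following Friedman--Stanley \cite{FS}. A \defn{Borel homomorphism} $\varphi:\Mod(\T')\to\Mod(\T)$ is a Borel map such that $M\cong N$ implies $\varphi(M)\cong\varphi(N)$. It is a \defn{Borel reduction} if the converse also holds. Such a map cannot in general be made into a functor; see \cite{L17}.

A Borel homomorphism does translate \emph{sentences}. Let $\ang\T$ be the \defn{Lindenbaum--Tarski algebra} of $\Lw$-sentences modulo $\T$. By Lopez-Escobar's theorems \cite{Lop}, this is the algebra of isomorphism-invariant Borel subsets of $\Mod(\T)$. Taking preimages under $\varphi$ thus gives a Boolean homomorphism $\ang\T\to\ang{\T'}$. It is \defn{complete}, meaning that it preserves all joins that exist. Consistently, this is an exact description of Borel homomorphisms.

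\begin{theorem}\label{thm:theories}
It is consistent with ZFC that the following hold whenever $\T,\T'$ are countable $\Lw$-theories and isomorphism on $\Mod(\T)$ is Borel.
\begin{enumerate}
\item[(a)] Every complete homomorphism $\ang\T\to\ang{\T'}$ is induced by a Borel homomorphism $\Mod(\T')\to\Mod(\T)$, unique up to pointwise isomorphism.
\item[(b)] $\T'$ is Borel reducible to $\T$ iff $\ang{\T'}\cong\ang{\T\cup\{\sigma\}}$ for some sentence $\sigma$.
\item[(c)] $\T'$ is Borel bireducible with $\T$ iff $\ang{\T'}\cong\ang\T$.
\end{enumerate}
\end{theorem}

The algebras here are abstract Boolean algebras, and no definability is assumed of the maps between them.

The underlying result concerns all Polish groups. Let $G$ be a Polish group and $Y$ a \defn{Borel $G$-space}, i.e., a standard Borel space with a Borel action of $G$. Write $E_G^Y$ for the orbit equivalence relation. The \defn{orbit space} $Y/G$ carries the $\sigma$-algebra $\B(Y/G)$ of invariant Borel sets, called its \defn{Mackey Borel structure} \cite{Mac}. A \defn{Borel lift} of a map $f:X\to Y/G$ on a standard Borel space is a Borel map $\varphi:X\to Y$ with $\varphi(x)\in f(x)$ for all $x$. A Borel lift of a map $X/H\to Y/G$ means a Borel lift of its composite with $X\to X/H$. Every map with a Borel lift is measurable. The main result is a converse.

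\begin{theorem}\label{thm:main}
Every model of ZFC has a forcing extension in which, for every Polish group $G$ and every Borel $G$-space $Y$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E_G^Y$ is Borel;
\item[(ii)] every measurable map from a standard Borel space to $Y/G$ has a Borel lift;
\item[(iii)] every automorphism of the measurable space $Y/G$ has a Borel lift.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:orbit}
In this extension, let $E_H^X$ and $E_G^Y$ be orbit equivalence relations of Polish groups, with $E_G^Y$ Borel. Then $E_H^X$ is Borel reducible to $E_G^Y$ iff $X/H$ is isomorphic to a measurable subset of $Y/G$. The two relations are Borel bireducible iff $\B(X/H)\cong\B(Y/G)$.
\end{corollary}

To our knowledge, the consistency of (ii) is new even for the relation $E_0$ of eventual equality on $\Cant$. The passage to a forcing extension cannot be avoided. Recall that $E_G^Y$ is \defn{smooth} if countably many invariant Borel sets separate the orbits.

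\begin{theorem}\label{thm:ch}
Assume the continuum hypothesis (CH).
\begin{enumerate}
\item[(a)] Condition (iii) fails whenever $E_G^Y$ is not smooth.
\item[(b)] All non-smooth countable Borel equivalence relations have isomorphic algebras of invariant Borel sets.
\end{enumerate}
\end{theorem}

For example, the isomorphism relations for torsion-free abelian groups of rank $1$ and of rank $2$ are each bireducible with a non-smooth countable Borel equivalence relation. They are not bireducible with each other, by a theorem of Hjorth (see \cite{Tho}). So ZFC does not decide whether these two theories have isomorphic Lindenbaum--Tarski algebras.

These results relate to several earlier lines of work.
\begin{itemize}
\item In \cite{Che}, a theory is represented by its whole category of imaginary sorts. The algebra $\ang\T$ is only the lattice of subobjects of the terminal object of that category.
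\item Mackey \cite{Mac} measured the difficulty of classification by the $\sigma$-algebra on the quotient, whereas Borel reducibility uses maps with Borel lifts. The difference matters for Dixmier's problem on spectra of separable C*-algebras. See Farah \cite{Far}, and the recent work of Lupini \cite{L26}, where the two kinds of map are distinguished. These spectra are orbit spaces of Borel orbit equivalence relations, so the two notions of isomorphism between them coincide in our model.
\item Theorems \ref{thm:main} and \ref{thm:ch} follow the pattern known for $\mathcal P(\N)/\mathrm{fin}$. That algebra has nontrivial automorphisms under CH (Rudin \cite{Rud}), and consistently has none (Shelah \cite{She}).
\end{itemize}

We prove Theorem \ref{thm:main} by way of a statement that mentions no groups, the \defn{box principle} (BP). One instance of it says that if a subset of the plane has Borel intersection with the graph of every Borel function, then it is Borel outside countably many vertical lines. The proof has two independent halves.

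\begin{theorem}\label{thm:lift}
Assume BP. If $E_G^Y$ is Borel, then every measurable map from a standard Borel space to $Y/G$ has a Borel lift.
\end{theorem}

\begin{theorem}\label{thm:con}
Every model of ZFC has a forcing extension satisfying BP and $2^{\aleph_0}<2^{\aleph_1}$.
\end{theorem}

Theorem \ref{thm:lift} is proved by an induction through the Borel hierarchy. It uses a real-valued form of Vaught's transforms \cite{Vau}, in the spirit of \cite{BK} and \cite{BDNT}.

For Theorem \ref{thm:con}, we add Borel functions taking generically prescribed values, by a forcing whose forcing relation is locally Borel. The forcing is a relative of almost disjoint coding \cite{MS} and of Miller's $\alpha$-forcing \cite{Mil}. The use of definability of predensity comes from the theory of very Souslin forcing (see \cite{RS}, \cite{LZ}). Our comparison of a long iteration with a countable one adapts an argument of Judah--Shelah \cite{JS}. Choosing a ccc iteration by a preliminary countably closed forcing is also a known device; see e.g.\ \cite{GKSW}.

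\bigskip

Section \ref{sec:prelim} contains preliminaries and the statement of BP. In Section \ref{sec:lift} we prove Theorem \ref{thm:lift}; no forcing is needed up to that point. Sections \ref{sec:coding}--\ref{sec:model} treat one step of the forcing, countable iterations, and the full iteration, and prove Theorem \ref{thm:con}. In Section \ref{sec:proofs} we deduce Theorems \ref{thm:main} and \ref{thm:theories}. Section \ref{sec:ch} proves Theorem \ref{thm:ch}.

\section{Orbit spaces and the box principle}\label{sec:prelim}

In this section, we collect some facts about orbit spaces and state BP. Our reference for descriptive set theory is \cite{Kec}. We use freely that orbits are Borel \cite[15.14]{Kec}, and that the category quantifiers $\exists^*,\forall^*$ preserve Borel sets \cite[16.1]{Kec}. We identify invariant subsets of $Y$ with subsets of $Y/G$.

\begin{lemma}\label{lm:graph}
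Let $X$ be standard Borel and $f:X\to Y/G$. If $\Gamma:=\{(x,y)\mid y\in f(x)\}$ is Borel, then $f$ has a Borel lift.
\end{lemma}
\begin{proof}
Let $I_x$ be the $\sigma$-ideal of all $A\subseteq Y$ such that $\forall^*g\,(gy\notin A)$ for some, equivalently every, $y\in f(x)$. For a Borel family of sets $A$, these two descriptions show that the relation $A\in I_x$ is both analytic and coanalytic. So $x\mapsto I_x$ is Borel on Borel. Since $\Gamma_x\notin I_x$, the large section uniformization theorem \cite[18.6]{Kec} gives a Borel function whose graph is contained in $\Gamma$.
\end{proof}

\begin{lemma}\label{lm:complete}
The assignment $f\mapsto f^{-1}$ is a bijection between measurable maps $X/H\to Y/G$ and complete homomorphisms $\B(Y/G)\to\B(X/H)$.
\end{lemma}
\begin{proof}
The orbits are the atoms of these algebras, so every join that exists is a union. Hence $f^{-1}$ is complete. Conversely, if $\Phi$ is complete, then the images of the atoms under $\Phi$ partition $X/H$. This partition defines the unique $f$ with $\Phi=f^{-1}$.
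\end{proof}

The next fact is known; see \cite[\S2.1]{BC} and the references there.

\begin{lemma}\label{lm:inverse}
Let $\varphi$ be a Borel reduction of $E_H^X$ to $E_G^Y$, where $H,G$ are Polish and $E_G^Y$ is Borel. Then $Y':=G\cdot\varphi(X)$ is Borel, and the inverse of the induced bijection $X/H\to Y'/G$ has a Borel lift.
\end{lemma}

Let $Z:=[0,\infty]^\N$, a compact metrizable space. The \defn{box} around $z\in Z$ is
\[
\Box z:=\{w\in Z\mid w_i\le z_i+1\text{ and }z_i\le w_i+1\text{ for all }i\}.
\]
The relation $w\in\Box z$ is closed. By compactness, $\{z\mid\Box z\subseteq U\}$ is open for open $U$, and $\{(z,z')\mid\Box z\cap\Box z'\ne\emptyset\}$ is closed.

A \defn{pattern} on a standard Borel space $X$ is a sequence of Borel maps $(z_l,v_l):X\to Z\times\Cant$, $l\in\N$, such that for all $x,l,l'$,
\[
(z_l(x),v_l(x))=(z_{l'}(x),v_{l'}(x))\quad\text{or}\quad\Box z_l(x)\cap\Box z_{l'}(x)=\emptyset.
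\]
A single Borel map $(z,v)$ counts as a pattern, by repeating it. For Borel $h:Z\to\Cant$ and countable $D\subseteq Z$, put
\begin{align*}
X_h&:=\{x\mid \text{for all $l$, the function $h$ has constant value $v_l(x)$ on $\Box z_l(x)$}\},\\
X^D&:=\{x\mid \Box z_l(x)\cap\Box z=\emptyset\text{ for all $l$ and all $z\in D$}\}.
\end{align*}

\begin{definition}
\defn{BP} is the following statement. Let $X$ be a standard Borel space with a pattern, and let $\Gamma\subseteq X$ be arbitrary. Suppose that $\Gamma\cap X_h$ is relatively Borel in $X_h$ for every Borel $h:Z\to\Cant$. Then $\Gamma\cap X^D$ is Borel for some countable $D\subseteq Z$.
\end{definition}

\section{Lifting measurable maps}\label{sec:lift}

In this section, we prove Theorem \ref{thm:lift}. Assume BP, suppose $E:=E_G^Y$ is Borel, and let $f:X\to Y/G$ be measurable. Put $\Gamma:=\{(x,y)\mid y\in f(x)\}$ and
\[
\I:=\{A\subseteq Y\text{ Borel}\mid\Gamma\cap(X\times A)\text{ is Borel}\}.
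\]
This is a $\sigma$-ideal of Borel sets, closed under translation by elements of $G$. By Lemma \ref{lm:graph}, it suffices to show that $Y\in\I$.

\begin{lemma}\label{lm:transversal}
$\I$ contains every orbit, and every Borel set meeting each orbit at most once.
\end{lemma}
\begin{proof}
For an orbit $O$, we have $\Gamma\cap(X\times O)=f^{-1}(\{O\})\times O$. Let $A$ be Borel and meet each orbit at most once. For Borel $A'\subseteq A$, the set $G\cdot A'$ is an injective projection of $E\cap(Y\times A')$, hence Borel. On the Borel set $f^{-1}(G\cdot A)$, let $\varphi(x)$ be the unique point of $f(x)\cap A$. Since $\varphi^{-1}(A')=f^{-1}(G\cdot A')$, the function $\varphi$ is Borel. Its graph is $\Gamma\cap(X\times A)$.
\end{proof}

\begin{lemma}\label{lm:countable}
$\I$ contains every Borel set $A$ meeting each orbit in a countable set.
\end{lemma}
\begin{proof}
By Lusin--Novikov \cite[18.10]{Kec}, there are Borel maps $\gamma_l:A\to A$ with $\{\gamma_ly\mid l\in\N\}=A\cap Gy$. Fix a Borel injection $i:A\to\{0,\infty\}^\N$. Any box meets $\Box i(y)$ for at most one $y$. Define a pattern on $X\times A$ by
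\[
z_l(x,y):=i(\gamma_ly),\qquad v_l(x,y):=v_l(y):=\begin{cases}\bar1&\text{if }\gamma_ly=y,\\ \bar0&\text{otherwise.}\end{cases}
\]
For Borel $h$, the Borel set $A_h:=\{y\in A\mid\forall l\ h(i(\gamma_ly))=v_l(y)\}$ meets each orbit at most once, so $A_h\in\I$. Since $(X\times A)_h\subseteq X\times A_h$, the hypothesis of BP holds for $\Gamma\cap(X\times A)$.

So $\Gamma\cap(X\times A)^D$ is Borel for some countable $D$. We have $(X\times A)^D=X\times A'$, where $A\setminus A'$ is countable. Thus $A\in\I$.
\end{proof}

Fix a compatible right-invariant metric on $G$, and let $|g|$ be the distance from $g$ to $1$. Then $|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$. Write $\|\cdot\|$ for the supremum norm. Borel maps into $[0,1]^\N$ are understood with respect to the product topology.

\begin{lemma}\label{lm:separable}
Let $t:Y\to[0,1]^\N$ be Borel, with $\|t(gy)-t(y)\|\le|g|$ for all $g,y$. Then there are an invariant $A\in\I$ and a countable $D\subseteq[0,1]^\N$ such that $t(Y\setminus A)$ lies in the norm closure of $D$.
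\end{lemma}
\begin{proof}
Fix a Borel injection $i:Y\to\Cant$. For $n\ge1$, consider the pattern on $X\times Y$ given by $z(x,y):=n\,t(y)$ and $v(x,y):=i(y)$. If $|g|<1/n$, then $n\,t(gy)\in\Box(n\,t(y))$. Hence for Borel $h$ we have $(X\times Y)_h\subseteq X\times A_h$, where
\[
A_h:=\{y\mid\forall^*g\,(|g|<1/n\implies h(n\,t(gy))=i(y))\}.
\]
For fixed $y_0$, the Borel sets $\{g\mid h(n\,t(gy_0))=i(y)\}$, for $y\in A_h\cap Gy_0$, are disjoint and nonmeager. So the Borel set $A_h$ meets each orbit in a countable set, and $A_h\in\I$ by Lemma \ref{lm:countable}. By BP, there is a countable $D_n\subseteq Z$ such that
\[
Y_n:=\{y\mid\Box(n\,t(y))\cap\Box z=\emptyset\text{ for all }z\in D_n\}\in\I.
\]
Let $D$ consist of $\bar0$ and the points $\min(z/n,1)$, for $n\ge1$ and $z\in D_n$. Put $d(y):=\inf_{w\in D}\|t(y)-w\|$, a Borel function. If $d(y)>2/n$, then $y\in Y_n$. Thus $\{d>0\}\in\I$.

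Since $g\mapsto d(gy)$ is continuous, $A:=G\cdot\{d>0\}$ is the union of the translates of $\{d>0\}$ by a countable dense subgroup of $G$. So $A\in\I$, and $d$ vanishes outside $A$.
\end{proof}

For Borel $B,B'\subseteq Y$, we write $B\approx B'$ \defn{on an orbit} $Gy$ if $\forall^*g\,(gy\in B\iff gy\in B')$. Define the Borel function
\[
u_B(y):=\inf\big(\{1\}\cup\{r>0\mid\exists^*g\,(|g|<r\text{ and }gy\in B)\}\big).
\]
It has the following properties.
\begin{enumerate}
\item[(1)] $|u_B(gy)-u_B(y)|\le|g|$.
\item[(2)] On any orbit where $B\approx\bigcup_iB_i$ (a countable union), $u_B=\inf_iu_{B_i}$. The empty infimum is $1$.
\item[(3)] $Y\setminus B\approx\{u_B>0\}$ on every orbit.
\end{enumerate}
The first two follow directly from the definition. For (3), note that $\{g\mid u_B(gy)>0\}$ is the largest open set in which $\{g\mid gy\in B\}$ is meager, and use the Baire property.

Fix any Polish topology on $Y$ generating its Borel sets.

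\begin{lemma}\label{lm:hierarchy}
For each $1\le\beta<\omega_1$, there are an invariant $A_\beta\in\I$ and a countable family $\W_\beta$ of Borel sets with the following property. For every $\mathbf\Sigma^0_\beta$ set $B$, there is a union $B'$ of members of $\W_\beta$ such that $B\approx B'$ on all orbits outside $A_\beta$.
\end{lemma}
\begin{proof}
Let $A_1:=\emptyset$, and let $\W_1$ be a countable basis. For $\beta>1$, enumerate $\bigcup_{\beta'<\beta}\W_{\beta'}$ as $(W_i)_{i\in\N}$. By (1), Lemma \ref{lm:separable} applies to $t:=(u_{W_i})_i$, and yields $A$ and $D$. Put $A_\beta:=A\cup\bigcup_{\beta'<\beta}A_{\beta'}$. Let $\W_\beta$ consist of the sets $\{y\mid\|t(y)-w\|<r\}$, for $w\in D$ and rational $r>0$.

The required property of $B$ is preserved by countable unions. So it suffices to treat $Y\setminus C$, where $C\in\mathbf\Sigma^0_{\beta'}$ and $\beta'<\beta$. Choose $I\subseteq\N$ with $C\approx\bigcup_{i\in I}W_i$ on all orbits outside $A_\beta$. By (2) and (3), on these orbits
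\[
Y\setminus C\approx t^{-1}(\Omega),\qquad\text{where }\Omega:=\{w\in[0,1]^\N\mid\inf_{i\in I}w_i>0\}.
\]
The set $\Omega$ is norm open, whatever $I$ is. Each point of $\Omega$ in the norm closure of $D$ lies in an open ball contained in $\Omega$, with center in $D$ and rational radius. Hence $t^{-1}(\Omega)$ agrees outside $A_\beta$ with a union of members of $\W_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Choose $\beta$ with $E\in\mathbf\Sigma^0_\beta$, so that every orbit is $\mathbf\Sigma^0_\beta$. Apply Lemma \ref{lm:hierarchy} to an orbit $O$ outside $A_\beta$. It shows that some $W\in\W_\beta$ satisfies $W\not\approx\emptyset$ on $O$, but $W\approx\emptyset$ on every other orbit outside $A_\beta$. Such a $W$ determines $O$. So there are only countably many orbits outside $A_\beta$, and $Y\in\I$ by Lemma \ref{lm:transversal}.
\end{proof}

\section{Prescribing a Borel function on boxes}\label{sec:coding}

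In this section, we define one step of the forcing.

Fix a countable basis $\mathcal U$ for $Z$, containing $\emptyset$ and closed under finite unions. There are three kinds of \defn{requirement}. We list them with their intended meanings for generic sets $C_{nm}\subseteq Z$; here $n,m,k\in\N$, $U\in\mathcal U$ and $z\in Z$.
\begin{center}
\begin{tabular}{lll}
a \defn{cover} & $\cov(n,m,U)$ & $C_{nm}\subseteq U$\\
a \defn{box requirement} & $\bx(n,m,z)$ & $\Box z\subseteq C_{nm}$\\
a \defn{promise} & $\pro(n,k,z)$ & $\Box z\cap C_{nm}=\emptyset$ for all $m\ge k$
\end{tabular}
\end{center}
The requirement $\bx(n,m,z)$ \defn{conflicts} with $\cov(n,m,U)$ if $\Box z\not\subseteq U$. It conflicts with $\pro(n,k,z')$ if $m\ge k$ and $\Box z\cap\Box z'\ne\emptyset$. Conflict is symmetric, and there are no other conflicts. The requirements form a $\sigma$-compact Polish space, namely a countable disjoint union of points and copies of $Z$. On this space, conflict is a closed irreflexive relation.

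For a set $\Pi$ of promises, let $\QQ(\Pi)$ consist of the finite sets of requirements which contain no conflicting pair, and whose promises belong to $\Pi$. It is ordered by reverse inclusion. Two conditions are compatible iff their union contains no conflicting pair. Note that \emph{all} box requirements are allowed, independently of $\Pi$. This is what makes (c) below true.

The \defn{generic real} $c$ of a generic filter $K$ is the set of covers in $\bigcup K$, regarded as an element of $\Cant$. For any set $c$ of covers, we say that
\begin{itemize}
\item a cover \defn{fits} $c$ if it belongs to $c$;
\item $\bx(n,m,z)$ fits $c$ if $\Box z\subseteq U$ whenever $\cov(n,m,U)\in c$;
\item $\pro(n,k,z)$ fits $c$ if for each $m\ge k$ there is $\cov(n,m,U)\in c$ with $\Box z\cap U=\emptyset$.
\end{itemize}
This is a Borel relation. Two requirements that fit the same $c$ do not conflict.

Whenever we speak of Borel properties of countable sets, the sets are given by enumerations, with blank entries allowed.

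\begin{lemma}\label{lm:Q}
\leavevmode
\begin{enumerate}
\item[(a)] $\QQ(\Pi)$ is ccc.
\item[(b)] If $K$ is generic, with generic real $c$, then a condition is in $K$ iff all its members fit $c$.
\item[(c)] For countable $\Pi$ and countable $\mathcal D\subseteq\QQ(\Pi)$, the statement ``$\mathcal D$ is predense in $\QQ(\Pi)$'' is Borel in $(\Pi,\mathcal D)$. The same Borel definition works in all forcing extensions.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Conflict is closed and irreflexive. So each condition is contained in a finite union of basic open sets which contains no conflicting pair. There are countably many such unions, and conditions inside the same one are compatible.

(b): Covers and box requirements in $\bigcup K$ clearly fit $c$. Suppose $\pro(n,k,z)\in q$ and $m\ge k$. The union of the boxes $\Box z'$ with $\bx(n,m,z')\in q$ is compact and disjoint from $\Box z$. It is therefore contained in some $U\in\mathcal U$ disjoint from $\Box z$, and $q\cup\{\cov(n,m,U)\}$ is a condition. By genericity, promises in $\bigcup K$ fit $c$. Conversely, if $q\notin K$, then some member of $q$ conflicts with a member of $\bigcup K$, and so does not fit $c$.

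(c): Consider the finite tuples of requirements which enumerate a condition incompatible with all members of $\mathcal D$. Containing no conflicting pair is an open property of a tuple. Having all promises in $\Pi$ is $F_\sigma$. Having a conflict with every member of $\mathcal D$ is closed. So these tuples form a $\sigma$-compact set, which is the section at $(\Pi,\mathcal D)$ of a Borel set. By the Arsenin--Kunugui theorem \cite[18.18]{Kec}, nonemptiness of this section is Borel. Correctness of the resulting Borel definition is a $\mathbf\Pi^1_2$ statement, so it persists by Shoenfield absoluteness.
\end{proof}

A \defn{list} is a sequence $\ell=(z_i,v_i)_{i<\delta}$ in $Z\times\Cant$, of any ordinal length. Its $i$th entry is \defn{active} if $\Box z_i\cap\Box z_j=\emptyset$ for all $j<i$, whether or not the $j$th entry is active. Put
\[
\Pi(\ell):=\{\pro(n,k,z_i)\mid\text{the $i$th entry is active},\ v_i(n)=1,\ k\in\N\}.
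\]
Given a set $c$ of covers, define a Borel map $h_c:Z\to\Cant$ by
\[
h_c(w)(n)=1\iff\text{for all large $m$, there is $\cov(n,m,U)\in c$ with $w\notin U$}.
\]

\begin{lemma}\label{lm:code}
Let $c$ be the generic real of a generic filter $K$ on $\QQ(\Pi(\ell))$, and let $(z,v)$ be an active entry of $\ell$. Then $h_c$ has constant value $v$ on $\Box z$, in the extension by $K$ and in all further extensions.
\end{lemma}
\begin{proof}
If $v(n)=1$, then $\pro(n,k,z)$ can be added to any given condition for large $k$. So some such promise fits $c$, and $h_c(w)(n)=1$ for $w\in\Box z$.

If $v(n)=0$, then each allowed promise $\pro(n,k,z')$ comes from another active entry, so $\Box z\cap\Box z'=\emptyset$. Hence $\bx(n,m,z)$ can be added to any given condition for large $m$. So it fits $c$ for infinitely many $m$, and $h_c(w)(n)=0$ for $w\in\Box z$. Fitting is absolute, so both conclusions persist.
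\end{proof}

\section{Countable iterations}\label{sec:iteration}

In this section, we show that the forcing relation of a countable iteration is Borel in parameters. All iterations have finite support. Each coordinate of a condition is a name that is forced outright to belong to the corresponding iterand.

\begin{proposition}\label{prop:borel}
Let $J$ be a countable set of ordinals and $X$ a standard Borel space. For $\xi\in J$, let $\Pi_\xi(x,a)$ be a countable set of promises, depending in a Borel way on $(x,a)\in X\times(\Cant)^{J\cap\xi}$. Let $\PP^x$ be the iteration along $J$ with iterands $\QQ(\Pi_\xi(x,c|\xi))$, where $c=(c_\xi)_{\xi\in J}$ is the sequence of generic reals. Then for every Borel $A\subseteq X\times(\Cant)^J$, the set
\[
\{x\mid\PP^x\Vdash(x,c)\in A\}
\]
is Borel.
\end{proposition}

Consider a standard Borel space $R$ with ccc preorders $\le_x$, for $x\in X$, which share a greatest element. Call this family \defn{good} if compatibility of two conditions, and predensity of a countable set of conditions, are Borel relations of $x$ and the conditions. A \defn{code} over $R$ is a sequence $\tau=(\tau_n)_n$ of countable subsets of $R$. It names the real $\{n\mid K\cap\tau_n\ne\emptyset\}$, where $K$ is the generic filter. Codes form a standard Borel space. By ccc, every name for a real is equivalent to a code.

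\begin{lemma}\label{lm:good}
For a good family and Borel $A\subseteq X\times\Cant$, the relation $(R,\le_x)\Vdash(x,\tau)\in A$ is Borel in $(x,\tau)$.
\end{lemma}
\begin{proof}
Say that $A$ is \emph{represented} if there is an analytic set of triples $(x,\tau,\mathcal D)$, with $\mathcal D\subseteq R$ countable, such that every $(x,\tau)$ occurs in some triple, and each triple satisfies
\[
(R,\le_x)\Vdash\big((x,\tau)\in A\iff K\cap\mathcal D\ne\emptyset\big).
\]
Borel sets depending only on $x$ are represented, as are the sets $X\times\{a\mid n\in a\}$. Represented sets are closed under countable unions, by taking unions of the sets $\mathcal D$.

For the complement of a represented set, use all $(x,\tau,\mathcal D')$ for which there is a given triple $(x,\tau,\mathcal D)$ such that $\mathcal D\cup\mathcal D'$ is predense, and each member of $\mathcal D'$ is incompatible with each member of $\mathcal D$. This set of triples is analytic by goodness. A suitable $\mathcal D'$ always exists by ccc.

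So every Borel $A$ is represented. Now $(x,\tau)\in A$ is forced iff some associated $\mathcal D$ is predense, iff every associated $\mathcal D$ is predense. The relation is thus analytic and coanalytic, hence Borel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:borel}]
We may assume that $J$ is an ordinal. For $\eta\le J$, we present the first $\eta$ steps of all the $\PP^x$ as a good family on a space $R_\eta$. Lemma \ref{lm:good} then finishes the proof.

Fix a Borel coding of finite sets of requirements by reals, with the empty set coded by $\bar0$. Let $R_0$ be a point. Let $R_{\eta+1}$ consist of the pairs $(r,\tau)$, where $r\in R_\eta$ and $\tau$ is a code over $R_\eta$. Here $\tau$ is read as the name $q(\tau)$ for the condition coded by its value; if that value codes no condition of the $\eta$th iterand, then $q(\tau)$ is $\emptyset$. We identify $r$ with $(r,\text{empty code})$, and take unions at limits. With the usual orders, this is the iteration. The sequence $c|\eta$ has a code independent of $x$, since a single cover is always a condition.

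Suppose $R_\eta$ is good. The conditions $(r,\tau),(r',\tau')$ are incompatible iff $R_\eta$ forces
\[
r,r'\in K\implies q(\tau),q(\tau')\text{ are incompatible}.
\]
The set $\{(r_i,\tau_i)\}_i$ is predense iff $R_\eta$ forces
\[
\{q(\tau_i)\mid r_i\in K\}\text{ is predense in }\QQ(\Pi_\eta(x,c|\eta)).
\]
Consider the real which records $c|\eta$, the values of the codes involved, and which of the conditions involved belong to $K$. A code for this real is a Borel function of the data. By Lemma \ref{lm:Q}(c), both displayed statements are Borel in $x$ and this real. So $R_{\eta+1}$ is good by Lemma \ref{lm:good}.

Suppose $\eta$ is a limit. Compatibility is decided at an earlier stage. A condition in $R_\zeta$, $\zeta<\eta$, is compatible with $r$ iff it is compatible with $r|\zeta$. Hence $\mathcal D$ is predense in $R_\eta$ iff $\{r|\zeta\mid r\in\mathcal D\}$ is predense in $R_\zeta$ for all $\zeta<\eta$. This is a countable conjunction of Borel statements.
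\end{proof}

\section{A model of the box principle}\label{sec:model}

In this section, we prove Theorem \ref{thm:con}. After a preliminary forcing, we may assume that the ground model $V$ satisfies CH and $2^{\aleph_1}>\aleph_2$.

Borel sets and maps are reinterpreted in extensions through their codes. In an extension preserving $\omega_1$, any Borel set or map on a Polish space from $V$ is a section, at a real parameter, of one coded in $V$. This follows from the existence of universal $\mathbf\Sigma^0_\beta$ sets.

A \defn{term at $\xi<\omega_2$} is a Borel map $(\Cant)^J\to Z\times\Cant$, where $J\subseteq\xi$ is countable. A \defn{plan} is a sequence $\lambda=(\lambda_\xi)_{\xi<\omega_2}$, where $\lambda_\xi$ is a sequence of terms at $\xi$ of countable ordinal length, and all but countably many $\lambda_\xi$ are empty. Let $\Plan$ be the set of plans in $V$, ordered by coordinatewise end extension. It is countably closed. There are $\aleph_1$ terms at each $\xi$, so $\Plan$ is $\aleph_2$-cc by CH and the $\Delta$-system lemma.

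Let $\Lambda=(\Lambda_\xi)_{\xi<\omega_2}$ be the union of a generic filter on $\Plan$. In $V[\Lambda]$, let $\PP=\PP_{\omega_2}$ be the iteration whose $\xi$th iterand is
\[
\QQ(\Pi(\Lambda_\xi(c))).
\]
Here $\Lambda_\xi(c)$ is the list obtained by evaluating the terms in $\Lambda_\xi$ at the earlier generic reals. Let $K$ be generic for $\PP$, and put
\[
M_\alpha:=V[\Lambda|\alpha][K|\alpha]\quad(\alpha\le\omega_2),\qquad M:=M_{\omega_2}.
\]
The forcing $\Plan*\PP$ is $\aleph_2$-cc and preserves cofinalities. We will show that BP holds in $M$.

\begin{lemma}\label{lm:reflect}
\leavevmode
\begin{enumerate}
\item[(a)] For $p\in\PP_\alpha$, there are in $V$ a countable $J\subseteq\alpha$ and a Borel set $O$ such that $\PP_\alpha$ forces $p\in K\iff c|J\in O$.
\item[(b)] Each real in $V[\Lambda][K|\alpha]$ is $\varphi(c|J)$, for some countable $J\subseteq\alpha$ and Borel map $\varphi$ in $V$.
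\item[(c)] If $\Gamma\subseteq\Cant$ is in $M$, then $\Gamma\cap M_\alpha\in M_\alpha$ for all $\alpha$ of cofinality $\omega_1$ in some club subset of $\omega_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) by induction, together with the statement that each $\PP_\alpha$-name for a real is forced to equal some $\varphi(c|J)$. The latter follows from (a) at $\alpha$, since by ccc the name is determined by countably many conditions. In turn it gives (a) at $\alpha+1$, by applying Lemma \ref{lm:Q}(b) to the name $p(\alpha)$. At limits, (a) follows because supports are finite. The Borel codes obtained lie in $V$, since $\Plan$ is countably closed. This proves (a) and (b).

For (c), fix a name $\dot\Gamma$. For each pair $(J,\varphi)$, choose a maximal antichain of conditions $(\lambda,\dot p)$ deciding whether $\varphi(c|J)\in\dot\Gamma$. We may require that $\lambda$ decides a Borel set describing $\dot p$ as in (a). Each antichain has size at most $\aleph_1$, and there are $\aleph_1$ pairs $(J,\varphi)$ with $J$ below any given ordinal less than $\omega_2$.

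So for club many $\alpha$, whenever $J$ is bounded in $\alpha$, the associated plans and Borel sets use only coordinates below $\alpha$. If such an $\alpha$ has cofinality $\omega_1$, then by (b), $\Gamma\cap M_\alpha$ can be computed from these antichains, $\Lambda|\alpha$ and $c|\alpha$.
\end{proof}

By (b), $M_\alpha$ has $\aleph_1$ reals for $\alpha<\omega_2$. If $\alpha\le\omega_2$ has uncountable cofinality, then each real of $M_\alpha$ lies in an earlier model. In particular, $M$ satisfies $2^{\aleph_0}\le\aleph_2<2^{\aleph_1}$.

Now fix $\alpha<\omega_2$, and regard $M_\alpha$ as the ground model. Let $\Tail\subseteq\Plan$ consist of the plans that are empty below $\alpha$. By the product lemma, $M$ is an extension of $M_\alpha$ by $\Tail*\PP^\Lambda$, where $\PP^\Lambda$ denotes the iteration along $[\alpha,\omega_2)$.

We substitute $c|\alpha$ into the terms of plans in $\Tail$. They then become Borel maps, coded in $M_\alpha$, of the coordinates from $\alpha$ on. Let $J\subseteq[\alpha,\omega_2)$ be a countable set in $V$. Say that $\lambda\in\Tail$ \defn{lives on $J$} if it is empty outside $J$, and its terms, after substitution, use only coordinates in $J$. In that case, let $\PP^\lambda\in M_\alpha$ be the iteration along $J$ with iterands $\QQ(\Pi(\lambda_\xi(c)))$.

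Although $\Tail$ is computed in $V$, its conditions can be extended by data from $M_\alpha$:
\begin{enumerate}
\item[($\dagger$)] Suppose we are given in $M_\alpha$ a family of Borel maps $\varphi_{\xi n}:(\Cant)^{J\cap\xi}\to Z\times\Cant$, for $\xi\in J$ and $n\in\N$. Then any $\lambda\in\Tail$ has an extension in $\Tail$ which, after substitution, appends exactly $(\varphi_{\xi n})_n$ to $\lambda_\xi$ for each $\xi\in J$.
\end{enumerate}
Indeed, the whole family is a section of a family in $V$ at a single real of $M_\alpha$. That real can be expressed in terms of $c|\alpha$ by Lemma \ref{lm:reflect}(b).

The key lemma says that a plan can be extended so that the long iteration agrees with the countable one about a given Borel set.

\begin{lemma}\label{lm:seal}
Work in $M_\alpha$. Let $\lambda\in\Tail$ live on $J$, and let $A\subseteq(\Cant)^J$ be Borel. There is $\lambda^+\le\lambda$ in $\Tail$ such that, for every $\Tail$-generic $\Lambda$ extending $\lambda^+$,
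\[
\PP^\Lambda\Vdash c|J\in A\ \text{ over }M_\alpha[\Lambda]\iff\PP^\lambda\Vdash c\in A\ \text{ over }M_\alpha.
\]
\end{lemma}
\begin{proof}
Take a large regular $\theta$ and a countable $N\prec H_\theta$ containing $J$, $A$, $\PP^\lambda$, and the plan $\lambda$ after substitution. Using ($\dagger$), let $\lambda^+$ append to each $\lambda_\xi$, $\xi\in J$, an enumeration of all the maps
\[
a\mapsto(\varphi(a),\bar0),\qquad\text{for Borel }\varphi:(\Cant)^{J\cap\xi}\to Z\text{ in }N.
\]
Call the resulting entries \emph{dummies}. They give rise to no promises. Their purpose is to keep later active entries away from the boxes visible to $N$. Let $\Lambda$ extend $\lambda^+$.

For an initial segment $I$ of $J$, let $\PP^\lambda_I$ be the corresponding part of $\PP^\lambda$. By induction on $I$, we define a $\PP^\Lambda$-name $L_I$, and show that it is forced to be an $N$-generic filter on $\PP^\lambda_I\cap N$ with generic reals $c|I$. For $r\in\PP^\lambda_I\cap N$, let $r^*$ have the same support as $r$, with $r^*(\xi)$ naming the value of $r(\xi)$ under $L_{J\cap\xi}$. This value lies in $\QQ(\Pi(\lambda_\xi(c)))\subseteq\QQ(\Pi(\Lambda_\xi(c)))$, so $r^*\in\PP^\Lambda$. Put
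\[
L_I:=\{r\in\PP^\lambda_I\cap N\mid r^*\in K\}.
\]
For $I=\emptyset$ there is nothing to check.

\emph{Suppose $I$ has a largest element $\xi$.} Work in the extension by $K|\xi$, and put
\[
N':=N[L_{J\cap\xi}],\qquad\Pi:=\Pi(\lambda_\xi(c)),\qquad\Pi':=\Pi(\Lambda_\xi(c)).
\]
The proof of Lemma \ref{lm:reflect}(b) applies to $\PP^\lambda$ inside $N$. So each $z\in Z\cap N'$ is $\varphi(c|(J\cap\xi))$ for some Borel $\varphi\in N$, and hence occurs in a dummy. A promise in $\Pi'\setminus\Pi$ comes from an active entry listed after all the dummies. Its box is therefore disjoint from $\Box z$ for every $z\in Z\cap N'$. Such a promise is not in $N'$, and it conflicts with no requirement in $N'$.

Let $\mathcal D\in N'$ be, according to $N'$, a maximal antichain in $\QQ(\Pi)$. It is countable in $N'$, and it is truly predense in $\QQ(\Pi)$ by $\mathbf\Pi^1_1$ absoluteness. Given $q\in\QQ(\Pi')$, delete its promises outside $\Pi$. The result is compatible with a member of $\mathcal D$, and by the previous paragraph so is $q$.

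Thus the generic filter $K(\xi)$ on $\QQ(\Pi')$ meets $\mathcal D$. The set $K(\xi)\cap N'$ is contained in $\QQ(\Pi)$, and is closed under subsets and finite unions. So it is an $N'$-generic filter, with generic real $c_\xi$. This gives the assertion about $L_I$.

\emph{Suppose $I$ is nonempty and has no largest element.} Let $\delta:=\sup I$. The set $L_I$ is the increasing union of the earlier filters, so it is a filter. Let $\mathcal D\in N$ be dense in $\PP^\lambda_I$, and let $p\in\PP^\Lambda$. Choose $\xi\in I$ above the support of $p|\delta$. The set $\{r|\xi\mid r\in\mathcal D\}$ is dense and belongs to $N$. So some $p'\le p|\xi$, supported below $\xi$, forces $r|\xi\in L_{J\cap\xi}$ for a particular $r\in\mathcal D\cap N$. Then
\[
p'\ \cup\ r^*|[\xi,\delta)\ \cup\ p|[\delta,\omega_2)
\]
extends $p$ and forces $r\in L_I$. This completes the induction.

If $\PP^\lambda$ forces $c\in A$, then $c|J\in A$ holds in $N[L_J]$. By Borel absoluteness, $\PP^\Lambda$ forces $c|J\in A$. Otherwise, by elementarity, some $r\in\PP^\lambda\cap N$ forces $c\notin A$. Then $r^*$ forces $c|J\notin A$.
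\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:con}]
In $M$, let $X$, $(z_l,v_l)_l$ and $\Gamma$ satisfy the hypothesis of BP. We may assume that $X$ is a Borel subset of $\Cant$. By Lemma \ref{lm:reflect}(c), there are stationarily many $\alpha$ of cofinality $\omega_1$ such that $X$ and the pattern are coded in $M_\alpha$, and $\Gamma_\alpha:=\Gamma\cap M_\alpha$ belongs to $M_\alpha$. Fix one such $\alpha$.

Let $h:=h_{c_\alpha}$. Some Borel set agrees with $\Gamma$ on $X_h$. By Lemma \ref{lm:reflect}(b), it is the section at $c|J$ of a Borel set $B\subseteq X\times(\Cant)^J$ coded in $M_\alpha$, for some countable $J\subseteq[\alpha,\omega_2)$ in $V$. So some condition $(\lambda,\dot p)\in\Tail*\PP^\Lambda$ forces over $M_\alpha$ that
\[
\text{for all }x\in X_h\cap M_\alpha,\qquad x\in\Gamma_\alpha\iff(x,c|J)\in B.\tag{$*$}
\]
After strengthening $\lambda$ and enlarging $J$, we may assume that $\alpha\in J$ and that $\lambda$ lives on $J$. By Lemma \ref{lm:reflect}(a), we may also assume that $\lambda$ forces $\dot p\in K\iff c|J\in O$, for a Borel set $O$ coded in $M_\alpha$.

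Work in $M_\alpha$. The list $\lambda_\alpha(c)$ belongs to this model. Let $D\subseteq Z$ be the countable set of first coordinates of its entries, and put
\[
A:=\{(x,a)\mid a\in O\implies(x,a)\in B\}.
\]
For $x\in X^D$, use ($\dagger$) to obtain $\lambda^x$ from $\lambda$ by appending the entries $(z_l(x),v_l(x))_{l\in\N}$ at coordinate $\alpha$ only. The first occurrence of each of these entries is active, by the definitions of a pattern and of $X^D$. By Lemma \ref{lm:code}, $\lambda^x$ forces $x\in X_h$.

If $x\in\Gamma_\alpha$, then by ($*$), $\lambda^x$ forces that $\PP^\Lambda\Vdash(x,c|J)\in A$. If $x\notin\Gamma_\alpha$, it forces that $\dot p\Vdash(x,c|J)\notin A$. Apply Lemma \ref{lm:seal} to $\lambda^x$ and the section $A_x$. We obtain, for all $x\in X^D$,
\[
x\in\Gamma_\alpha\iff\PP^{\lambda^x}\Vdash(x,c)\in A.
\]
The sets of promises used in $\PP^{\lambda^x}$ are countable, and depend in a Borel way on $x$ and the earlier generic reals. By Proposition \ref{prop:borel}, $\Gamma_\alpha\cap X^D$ is a Borel set $C$ in $M_\alpha$.

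Now return to $M$ and let $\alpha$ vary. The pair $(D,C)$ is coded by a real in $M_\beta$, for some $\beta<\alpha$. By Fodor's lemma, a single $\beta$ works for $\aleph_2$ many $\alpha$. Since $M_\beta$ has only $\aleph_1$ reals, a single code works for unboundedly many $\alpha$. Every point of $X$ belongs to $M_\alpha$ for one of these $\alpha$. Hence $\Gamma\cap X^D=C$ in $M$.
\end{proof}

\section{Conceptual completeness}\label{sec:proofs}

In this section, we assemble the main results. The remaining ingredient is a source of automorphisms without lifts.

\begin{lemma}\label{lm:swap}
Assume $2^{\aleph_0}<2^{\aleph_1}$. Suppose $\B(Y/G)$ is the increasing union of families $\B_\xi$, $\xi<\omega_1$, none of which separates the orbits. Then some automorphism of $Y/G$ has no Borel lift.
\end{lemma}
\begin{proof}
At stage $\xi<\omega_1$, take $\eta\ge\xi$ such that $\B_\eta$ contains all the orbits chosen so far. Choose distinct orbits $O_\xi,O'_\xi$ not separated by $\B_\eta$. Neither of them was chosen before.

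For $S\subseteq\omega_1$, consider the involution of $Y/G$ which exchanges $O_\xi$ and $O'_\xi$ for $\xi\in S$, and fixes the other orbits. It changes each measurable set by only countably many orbits, so it is an automorphism. There are $2^{\aleph_1}$ such automorphisms, but only $2^{\aleph_0}$ Borel maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the extension given by Theorem \ref{thm:con}. Theorem \ref{thm:lift} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate.

Assume (iii), and fix a Polish topology on $Y$ generating its Borel sets. By Lemma \ref{lm:swap}, there is $\beta<\omega_1$ such that the invariant $\mathbf\Sigma^0_\beta$ sets separate the orbits. Let $U\subseteq\Cant\times Y$ be a universal $\mathbf\Sigma^0_\beta$ set. Then
\[
Gy\ne Gy'\iff\exists r\,\forall^*g\,(gy\in U_r\text{ and }gy'\notin U_r).
\]
So the analytic relation $E_G^Y$ is also coanalytic, hence Borel.
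\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orbit} and Theorem \ref{thm:theories}]
By Lemma \ref{lm:inverse}, a Borel reduction induces an isomorphism of $X/H$ with a measurable subset of $Y/G$. Conversely, such an isomorphism has a Borel lift, which is a reduction.

If the relations are bireducible, then both are Borel, and each orbit space is isomorphic to a measurable subset of the other. The Schr\"oder--Bernstein argument then gives an isomorphism. Conversely, by Lemma \ref{lm:complete}, an isomorphism of the algebras comes from an isomorphism $X/H\to Y/G$. A Borel lift of this map is a reduction whose image meets every orbit. Lemma \ref{lm:inverse} supplies a reduction in the other direction.

Isomorphism on $\Mod(\T)$ is induced by a Borel action of the Polish group $\prod_{n\le\omega}S_n$, where $S_n$ acts on the models with underlying set $n$. Its algebra of invariant Borel sets is $\ang\T$. So Theorem \ref{thm:theories}(a) follows from Lemma \ref{lm:complete} and Theorem \ref{thm:main}. Parts (b) and (c) are instances of the corollary.
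\end{proof}

\begin{remark}
In no model of ZFC does Theorem \ref{thm:main}(ii) hold for all actions. Partition $\Cant$ into nonempty Borel sets $X_\xi$, $\xi<\omega_1$, and send $X_\xi$ to the isomorphism class of the ordinal $\omega^\xi$. Each sentence has eventually constant truth value along these ordinals (see \cite{Kar}), so this map is measurable. A Borel lift would contradict the boundedness theorem for analytic sets of well-orders.
\end{remark}

Our argument leaves two natural questions open.

\begin{problem}
Does the proper forcing axiom imply the conclusion of Theorem \ref{thm:lift}? Is it consistent that every measurable map from a standard Borel space to the quotient by an \emph{arbitrary} Borel equivalence relation has a Borel graph?
\end{problem}

\section{The continuum hypothesis}\label{sec:ch}

In this section, we prove Theorem \ref{thm:ch}. Part (a) follows from Lemma \ref{lm:swap}, since under CH we may take each $\B_\xi$ to be countable. Part (b) is a back-and-forth argument.

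Let $E$ be a countable Borel equivalence relation on $X$. A \defn{decomposition} of $E$ is an invariant Borel surjection $\pi:X\to S$ onto a standard Borel space with a Borel partition $S=S^0\sqcup S^1$, such that:
\begin{itemize}
\item each fiber over $S^0$ is a single class;
\item there is a Borel map $e:S^1\times\Cant\to X$ such that each $e(s,-)$ reduces $E_0$ to $E|\pi^{-1}(s)$.
\end{itemize}
Another decomposition $\pi':X\to S'$ \defn{refines} $\pi$ if $\pi=r\circ\pi'$ for some map $r$. This map is Borel, by Souslin's theorem.

By the Feldman--Moore theorem, $E$ is induced by a Borel action of a countable group $\Delta=\{\delta_0,\delta_1,\dots\}$. Call a Polish topology $\tau$ generating the Borel sets \defn{adapted} if it has a countable $\Delta$-invariant algebra of clopen sets as a basis. By the usual changes of topology \cite[\S13]{Kec}, an adapted topology has an adapted refinement making countably many given Borel sets clopen. An increasing sequence of adapted topologies generates an adapted topology. Let $\pi_\tau(x)$ be the set of basic sets that meet the class of $x$.

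\begin{lemma}\label{lm:decomp}
\leavevmode
\begin{enumerate}
\item[(a)] For adapted $\tau$, the map $\pi_\tau$ is a decomposition onto its image $S_\tau$.
\item[(b)] If $\tau$ is generated by an increasing sequence of adapted $\tau_n$, then $S_\tau\cong\varprojlim S_{\tau_n}$. A point $(s_n)_n$ is in $S_\tau^0$ iff some $s_n$ is in $S^0_{\tau_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): The fibers of $\pi_\tau$ are $G_\delta$, and each class is dense in its fiber. With the topology generated by the sets $\{s\mid U\in s\}$, the space $S_\tau$ is a continuous open $T_0$ image of $X$. It is therefore quasi-Polish, and so standard Borel \cite{deB}. A fiber is a single class iff it has an isolated point. This is a Borel condition on $s$, and it defines $S_\tau^0$.

For the other $s$, we perform the Glimm--Effros construction (see \cite{HKL}), making least choices so that it is Borel in $s$. Starting with $U_0:=X$, choose $U_{k+1}\in s$ and $g_k\in\Delta$ with $U_{k+1}\cup g_kU_{k+1}\subseteq U_k$. Write $g^u:=g_0^{u(0)}\cdots g_k^{u(k)}$ for $u\in2^{k+1}$. We require that each $g^uU_{k+1}$ has diameter less than $2^{-k}$ in a fixed complete metric, and lies in the saturation of the $k$th member of $s$. We also require that
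\[
\delta_jg^uU_{k+1}\cap g^{u'}U_{k+1}=\emptyset\qquad\text{whenever }j\le k\text{ and }u(k)\ne u'(k).
\]
These choices are possible because each class in the fiber meets $U_k$ in an infinite set. Let $e(s,a)$ be the point in $\bigcap_kg^{a|k}U_k$.

(b): The natural Borel map $S_\tau\to\varprojlim S_{\tau_n}$ is injective. Given $(s_n)_n$, the fibers $X_n:=\pi_{\tau_n}^{-1}(s_n)$ are $\tau_n$-Polish, and the inclusions $X_{n+1}\to X_n$ are continuous with dense image. By the topological Mittag-Leffler theorem, $\bigcap_nX_n\ne\emptyset$. So the map is onto.

If some $X_n$ is a single class, so is the intersection. Conversely, if the intersection is a single class, then one of its points is isolated by a $\tau_n$-open set, for some $n$. The class is dense in $X_n$, so this point is isolated in $X_n$. Thus $s_n\in S^0_{\tau_n}$.
\end{proof}

\begin{lemma}\label{lm:transfer}
Let $\pi:X\to S$ and $\rho:Y\to S$ be decompositions of countable Borel equivalence relations $E$ and $F$, with the same partition of $S$. Let $\pi':X\to S'$ refine $\pi$ via $r:S'\to S$. Then there is a decomposition $\rho':Y\to S'$ of $F$, with the same partition of $S'$, such that $\rho=r\circ\rho'$.
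\end{lemma}
\begin{proof}
The map $r$ is bijective over $S^0$, and $r^{-1}(S^0)\subseteq S'^0$. Let $e$ be the map given by the decomposition $\pi$. For $s\in S^1$, the $E_0$-invariant function $a\mapsto\pi'(e(s,a))$ is constant on a comeager set. Its value $b(s)$ there is Borel in $s$, lies in $S'^1$, and satisfies $r(b(s))=s$.

The product of equality on $\Cant$ with $E_0$ is Borel reducible to $E_0$. Using the decomposition $\rho$, we therefore obtain a Borel reduction $e':r^{-1}(S^1)\times\Cant\to Y$ of $({=})\times E_0$ to $F$, with $\rho(e'(s',a))=r(s')$.

Over $S^0$, put $\rho':=r^{-1}\circ\rho$. For $s'\in S'^1$, let $\rho'$ take the value $s'$ on the classes of all the points $e'(s',a)$. For $s'\in S'^0\cap r^{-1}(S^1)$, let it take the value $s'$ on the class of $e'(s',\bar0)$. On all remaining points, put $\rho':=b\circ\rho$. This map is Borel by Lusin--Novikov, and is the required decomposition.
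\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ch}(b)]
Let $E$ and $F$ be non-smooth, and enumerate their invariant Borel sets in order type $\omega_1$. We build refining sequences of decompositions $\pi_\xi:X\to S_\xi$ and $\rho_\xi:Y\to S_\xi$, for $\xi<\omega_1$, with the same connecting maps. By the Glimm--Effros dichotomy \cite{HKL}, we may begin with the constant maps.

At successor stages, we alternate between the two sides. On the chosen side, take an adapted topology $\tau$ finer than all those used there before. Choose it so that $\pi_\tau$ refines the current decomposition, and the next invariant Borel set is clopen. Transfer $\pi_\tau$ to the other side by Lemma \ref{lm:transfer}.

At limit stages, take the inverse limit. By Lemma \ref{lm:decomp}, this gives a decomposition on each side, with the same partition.

In the end, $\pi_\xi^{-1}(C)\mapsto\rho_\xi^{-1}(C)$, for $\xi<\omega_1$ and Borel $C\subseteq S_\xi$, is an isomorphism between the algebras of invariant Borel sets.
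\end{proof}

\end{document}
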